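\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fV}{\mathfrak V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aeq}{A^{\mathrm{eq}}}
\newcommand{\Ah}{\widehat A}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\PX}{\mathbf P_X}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title[Virtual classes and obstruction sheaves]{Virtual fundamental classes,
obstruction sheaves and Siebert's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

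\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

A perfect obstruction theory $E\to L_X$ gives a scheme $X$ a virtual fundamental
class \cite{LT}, \cite{BF}. For projective $X$ and a two-term complex $E$ of
vector bundles, of rank $d$, Siebert \cite[Theorem~4.6]{Si} proved
\[
  [X]^\vir=\big\{c(E^\vee)^{-1}\cap c_F(X)\big\}_d ,
\]
where $c_F(X)$ is Fulton's canonical class. Thus only the $K$-theory class of $E$
matters. Thomas \cite{Th} found the analogous formula for the virtual structure
sheaf of a quasi-projective scheme. The purpose of this paper is to remove the
complex $E$ from these formulas. We show that the obstruction sheaf
$\Ob=h^1(E^\vee)$, as an abstract coherent sheaf, is all that is needed.

Removing $E$ also enlarges the range of the formula. On several moduli spaces the
complex is only known to exist locally, while $\Ob$ is global. For these Chang and
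Li \cite{CL} introduced \emph{semi-perfect} obstruction theories and constructed a
virtual class in rational Chow groups. Kiem and Savvas remark in the introduction
of \cite{KS} that this notion seems too weak for $K$-theory, and they construct
virtual structure sheaves for the narrower class of \emph{almost perfect}
theories. Neither notion comes with a virtual tangent bundle. Accordingly, Savvas'
virtual Todd class \cite{Sa} is shown to have the expected form when a suitable
global resolution exists.

We prove that every semi-perfect theory has virtual Chern classes. It also has a
deformation invariant virtual class in integral Chow groups, in $K$-theory and in
algebraic cobordism. These classes agree with those of \cite{BF}, \cite{Lee},
\cite{CL} and \cite{KS} where the latter are defined, and all of them obey
Siebert's formula.

To state this, let $A$ be one of the three homology theories. Let $\Aeq(X)$ be its
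equivariant version for the trivial action of $\Gm$, with equivariant parameter
$t$. Write $c_t(V)$ for the Euler class of a bundle $V$ placed in weight one. It
is invertible on a group of formal series $\Ah(X)\supset\Aeq(X)$. In Section~2 we
single out certain projective morphisms $f:Y\to X$, called \emph{adapted}. This
notion involves no obstruction theory, and every integral closed substack of $X$
has an adapted modification. On an adapted $Y$ the sheaf
$\Theta_Y=(f^*\Omega_{X/B})^\vee$ is locally free.

\begin{theorem}\label{main}
Let $X$ be a Deligne--Mumford stack of finite type over a field $k$, and $X\to B$
a morphism to a smooth algebraic stack of pure dimension. Let $A$ denote integral
Chow groups, the Grothendieck group of coherent sheaves or, if $X$ is an algebraic
space and $\operatorname{char}k=0$, algebraic cobordism. There is a class
$c_F(X/B)\in\Ah(X)$ such that the following holds for every semi-perfect
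obstruction theory of $X/B$, with obstruction sheaf $\Ob$.
\begin{enumerate}
\item For adapted $f:Y\to X$ the sheaf $f^*\Ob$ has a two-term resolution by
vector bundles. There is a unique automorphism $c_t(\ind\Ob)$ of $\Ah(X)$ with
\[
 c_t(\ind\Ob)\,f_*a=f_*\big(c_t(\Theta_Y)\,c_t(f^*\Ob)^{-1}a\big)
\]
for all such $f$ and all $a\in\Ah(Y)$.
\item The series $c_t(\ind\Ob)^{-1}c_F(X/B)$ lies in $\Aeq(X)$, and
\[
 [X]^\vir=\Big(c_t(\ind\Ob)^{-1}c_F(X/B)\Big)\Big|_{t=0}.
\]
\end{enumerate}
In particular $[X]^\vir$ depends only on $X\to B$ and on the isomorphism class of
the sheaf $\Ob|_{X_{\mathrm{red}}}$.
\end{theorem}

In Chow groups the formula reads
$[X]^\vir=\{c(\ind\Ob)^{-1}\cap c_F(X/B)\}_d$. There and in $K$-theory the class
$c_F$ is canonical and extends the classes of Fulton and Thomas. In cobordism its
construction involves a choice, which is independent of the obstruction theory. We
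do not treat cobordism of stacks. The last assertion of the theorem becomes false
if the sheaf is replaced by its class in the Grothendieck group
(Remark~\ref{sharp}).

For $\Ob\cong\Omega_X$ the theorem shows that the virtual class is an invariant of
$X$, in all three theories. In characteristic zero we identify this invariant in
Chow groups (Theorem~\ref{behrend}). It follows that Behrend's formula
$\deg[X]^\vir=\chi(X,\nu_X)$ \cite{Be} does not need a symmetric obstruction
theory: any isomorphism of sheaves $\Ob\cong\Omega_X$ will do.

Section~1 sets up descent along modifications, in the manner of Gillet \cite{Gi}
and Kimura \cite{Ki}. Section~2 defines Segre classes of cone stacks, as proposed
in \cite[Remark~4.7]{Si}. The use of the scaling action follows \cite{Th}; compare
also the equivariant Euler classes of complexes in \cite{AKLPR}. Blowing up to
make the kernel of a two-term complex locally free is a device of Hu and Li
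\cite{HL}. The main new step is in Section~3, where we recover the index of the
missing complex on all adapted stacks, compatibly with pull-back. Section~4
contains the formula and its consequences.

Throughout, stacks are of finite type over $k$, and Deligne--Mumford stacks have
separated diagonal. A \emph{modification} is a projective morphism of integral
stacks which is an isomorphism over a dense open substack. The \emph{resolution
property} says that every coherent sheaf is a quotient of a vector bundle. It
passes from $Y$ to open substacks and to stacks projective or affine over $Y$. We
identify a vector bundle with its sheaf of sections.

\section{Homology theories and modifications}

\subsection{Linear stacks}
Fix a Deligne--Mumford stack $X$, and let $\PX$ be the category of stacks
projective over $X$. A complex $L$ on $X$ with coherent cohomology in degrees
$\le0$ defines an abelian cone stack $\fN(L)=h^1/h^0(L^\vee)$ \cite[\S2]{BF},
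which we call a \emph{linear stack}. It carries a scaling action of $\Gm$ and
depends only on $\tau_{\ge-1}L$. For $f:Y\to X$ put
\[
 L_Y=\tau_{\ge-1}\mathbf Lf^*L,\qquad \fN_Y=\fN(L_Y)=\fN(L)\times_XY .
\]
We call $L'\to L$ an \emph{obstruction map} if it is bijective on $h^0$ and
surjective on $h^{-1}$, that is, if its cone lies in degrees $\le-2$. Such maps
are stable under composition and pull-back. They induce closed embeddings
$\fN(L)\subset\fN(L')$ \cite[Proposition~2.6]{BF}. A \emph{two-term perfect}
complex is a perfect complex of amplitude $[-1,0]$. Its linear stack is a vector
bundle stack.

\subsection{Three homology theories}
The letter $A$ stands for one of the following.
\begin{itemize}
\item Kresch's integral Chow groups \cite{Kr1}.
\item The Grothendieck group $G$ of coherent sheaves, see \cite{Kh2}.
\item If $\operatorname{char}k=0$ and $X$ is an algebraic space, the groups
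$A_n=\mathrm{MGL}^{BM}_{2n,n}$. For quasi-projective schemes this is the algebraic
cobordism of Levine and Morel \cite{Le1}, \cite{Ho}. On auxiliary stacks we use
the lisse extension \cite{Kh1}, \cite{KR}.
\end{itemize}
For a stack with $\Gm$-action, $\Aeq$ denotes $A$ of the quotient stack. We use
the following standard properties of $A$ and $\Aeq$.

\smallskip\noindent
(A1) There are projective push-forwards and smooth pull-backs, which commute in
cartesian squares. Pull-back along a torsor under a vector bundle is bijective. So
is pull-back $\pi^*$ to a vector bundle stack $\fE$, and we write $0^!_\fE$ for
its inverse. The Euler classes $e(V)=0^!_V0_*$ of vector bundles commute with each
other, with push-forward and with pull-back. They are multiplicative in exact
sequences.

\smallskip\noindent
(A2) Let $H(Y)$ be $A(\fN_Y)$ or $\Aeq(\fN_Y)$ for $Y\in\PX$; the case $L=0$ is
allowed. Then $H$ is additive on disjoint unions. For $Z\subset Y$ closed with
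complement $U$, the sequence $H(Z)\to H(Y)\to H(U)\to0$ is exact. Suppose $U$ has
the resolution property and $p:Y'\to Y$ is projective and an isomorphism over $U$.
Then
\begin{equation}\label{blowup}
 H(p^{-1}Z)\longrightarrow H(Z)\oplus H(Y')\longrightarrow H(Y)\longrightarrow0
\end{equation}
is exact. In particular $H(Y_{\mathrm{red}})=H(Y)$.

\smallskip\noindent
(A3) Let $\mathfrak t$ be the character of weight one and $t=e(\mathfrak t)$. Then
$A(\fN_Y)=\Aeq(\fN_Y)/t\Aeq(\fN_Y)$. We write the quotient map as $|_{t=0}$.
\smallskip

Here \eqref{blowup} follows by comparing the localization sequences of $Y$ and
$Y'$, extended by one term to the left. Property (A3) is the localization sequence
for the zero section of $\mathfrak t$. Two points need comment.

For Chow groups the extended sequence exists, compatibly with projective
push-forward, when the open part is a global quotient \cite[\S4.2]{Kr1}. Our $U$
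is one by \cite[Theorem~2.14]{EHKV}. Moreover $\fN_U=[N/F_0]$ with $F_0$ a vector
bundle (see \S2.1), and $F_0$ acts faithfully on the universal extension of $\cO$
by $F_0$. So $\fN_U$ and $[\fN_U/\Gm]$ are global quotients by
\cite[Lemma~2.12]{EHKV}.

For cobordism, exactness on the right requires $\mathrm{MGL}^{BM}_{m,n}=0$ for
$m<2n$ on the closed part. This vanishing holds for smooth schemes $S$ \cite{Le1},
\cite{Ho}, hence for $S\times B\Gm$ by the projective bundle formula. The stacks
in (A2) and (A3) are stratified by vector bundle stacks over these, so it holds
for them too.

On $Y\in\PX$ the group $\Gm$ acts trivially. For Chow groups and cobordism put
\[
 \Aeq_n(Y)=\prod_{i\ge0}A_{n+i}(Y)\,t^i\ \subset\
 \Ah_n(Y):=\prod_{i\in\mathbb Z}A_{n+i}(Y)\,t^i,
\]
and $\Ah=\bigoplus_n\Ah_n$. For $A=G$ let $q=[\mathfrak t^\vee]=1-t$ and put
\[
 \Aeq(Y)=G(Y)[q^{\pm1}]\ \subset\ \Ah(Y):=G(Y)(\!(q)\!).
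\]
Working coefficientwise, one sees that $H=\Ah$ also satisfies (A2).

For a vector bundle $V$ of rank $r$ the operator
$c_t(V):=e(V\otimes\mathfrak t)$ is invertible on $\Ah(Y)$. In Chow groups it is
$\sum c_i(V)t^{r-i}$, and $A_j(Y)=0$ for $j>\dim Y$. For $G$ it is
$\sum(-q)^i\Lambda^iV^\vee$. In cobordism $A_j(Y)=0$ for $j<0$, so
$\Ah=\Aeq[t^{-1}]$; and $c_t(V)-t^r$ is nilpotent, by (A2) applied to a
stratification trivializing $V$. Hence $c_t$ extends multiplicatively to the
Grothendieck group $K^0(Y)$ of vector bundles.

\subsection{Descent}
We need a form of Chow's lemma. Results of this kind are due to Raynaud and Gruson
\cite{RG} and, for stacks, to Rydh (see \cite{Ry}). We include a proof.

\begin{lemma}\label{chow}
Every integral Deligne--Mumford stack $Y$ has a modification with the resolution
property.
\end{lemma}
\begin{proof}
Choose an \'etale surjection $U\to Y$ with $U$ affine. By Zariski's main theorem
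$U$ is dense and open in a reduced stack finite over $Y$. Blowing up the
complement gives $P_1$, projective over $Y$, with $U=P_1\setminus D$ for an
effective Cartier divisor $D$. Over a dense open $Y^0$ the morphism $P_1\to Y$ is
finite \'etale, say of degree $n$. Let $Y'$ be the closure of $Y^0$ in
$\mathrm{Hilb}^n(P_1/Y)$. It is a modification of $Y$, with a finite flat
universal family $p:P\to Y'$. The scheme $U'=U\times_YY'$ is \'etale over $Y'$,
hence is the closure of its part over $Y^0$. Therefore $U'=P\setminus D$.

A relatively ample line bundle $\mathcal L$ for $Y'\to Y$ is ample on $U'$. Let
$\mathcal F$ be coherent on $Y'$. For $m\gg0$ finitely many sections generate
$p^!\mathcal F\otimes\mathcal L^m$ on $U'$. They extend to $P$ after twisting by a
power of $\cO(D)$. This gives a vector bundle $V$ on $P$ and a map
$V\to p^!\mathcal F$ which is surjective on $U'$. Now $p_*V$ is a vector bundle,
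and $p_*V\to p_*p^!\mathcal F\to\mathcal F$ is surjective. Indeed, over a strict
henselization of $Y'$ some connected component of $P$ lies in $U'$ and maps
isomorphically to the base. The corresponding summand already surjects.
\end{proof}

\begin{prop}\label{descent}
Let $\mathbf G$ be a class of integral objects of $\PX$ with the resolution
property, containing a modification of every integral object. Let $H,H'$ be
covariant functors from $\PX$ to abelian groups, with $H$ as in {\rm(A2)}.
\begin{enumerate}
\item $H(Y)$ is generated by push-forwards from objects $S\in\mathbf G$ with
$\dim S\le\dim Y$.
\item Homomorphisms $\phi_S:H(S)\to H'(S)$, $S\in\mathbf G$, which commute with
all morphisms between members of $\mathbf G$ extend uniquely to a natural
transformation $H\to H'$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\dim Y$ and may take $Y$ reduced. Let $p:Y'\to Y$ be a
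disjoint union of modifications in $\mathbf G$ of the components. It is an
isomorphism off a closed $Z$ such that $Z$ and $p^{-1}Z$ have smaller dimension.
Then \eqref{blowup} gives (1).

Call $\phi_Y:H(Y)\to H'(Y)$ \emph{correct} if $\phi_Yg_*=g_*\phi_S$ for all
$g:S\to Y$ with $S\in\mathbf G$. By (1), correct maps are unique and commute with
push-forward. They exist for $Y'$ by hypothesis, and for $Z$ and $p^{-1}Z$ by
induction. By \eqref{blowup} they induce a map $\phi_Y$.

We check $\phi_Yg_*=g_*\phi_S$ by induction on $\dim S$. This is clear if $g$
factors through $Z$. Otherwise there is a modification $h:S'\to S$ with
$S'\in\mathbf G$ such that $gh$ lifts to $Y'$. The identity then holds on
$h_*H(S')$. By \eqref{blowup} and (1), this subgroup and the push-forwards from
members of $\mathbf G$ of smaller dimension generate $H(S)$.
\end{proof}

\section{Segre classes of linear stacks}

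\subsection{Presentations}
Suppose $Y$ has the resolution property. Then its diagonal is affine \cite{To}, so
bounded complexes with coherent cohomology are represented by complexes of
coherent sheaves \cite[\S2]{AB}. Hence any such complex $P$ in degrees $\le0$ has
a resolution by vector bundles in degrees $\le0$. Its last two terms give an
obstruction map $E\to P$ with $E$ two-term perfect, which we call a
\emph{presentation}. Truncating instead, we can write
\begin{equation}\label{rep}
 L_Y\simeq[\mathcal N\to F_0^\vee]
\end{equation}
with $\mathcal N$ coherent and $F_0$ a vector bundle. Also, perfect complexes on
$Y$ have classes in $K^0(Y)$.

\begin{lemma}\label{excess}
Let $E'\to E$ be an obstruction map of two-term perfect complexes on $Y$, and
$j:\fE\to\fE'$ the induced embedding. There is an exact sequence
\[
 0\to h^1(E^\vee)\to h^1(E'^\vee)\to W\to0
\]
with $W$ a vector bundle, and $[E'^\vee]=[E^\vee]-[W]$. Moreover
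$0^!_{\fE'}j_*=e(W)\,0^!_\fE$ on $A$, and $0^!_{\fE'}j_*=c_t(W)\,0^!_\fE$ on
$\Aeq$.
\end{lemma}
\begin{proof}
The cone is perfect of amplitude $[-2,0]$ with $h^0=h^{-1}=0$. So it is
$W^\vee[2]$ for a vector bundle $W$. The triangle $E^\vee\to E'^\vee\to W[-1]$
gives the first two statements. It splits locally, so $\fE'\to W$ is smooth and
$j$ is the base change of the zero section of $W$. Now apply (A1).
\end{proof}

\begin{prop}\label{segre}
There is a unique natural transformation $s:\Aeq(\fN_Y)\to\Ah(Y)$ on $\PX$ such
that
\begin{equation}\label{sdef}
 s(\xi)=c_t(E^\vee)\,0^!_\fE(i_*\xi)
\end{equation}
whenever $Y$ has the resolution property and $i:\fN_Y\to\fE$ comes from a
presentation $E\to L_Y$. It commutes with $t$, and with push-forward along the
embeddings $\fN(L)\subset\fN(L')$ given by obstruction maps.
\end{prop}
\begin{proof}
By Lemma~\ref{excess} the right side of \eqref{sdef} is unchanged if the
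presentation is composed with an obstruction map $E'\to E$. Given two
presentations $E_1,E_2$, let $P$ be the fibre of the difference map
$E_1\oplus E_2\to L_Y$. The cone of $P\to E_1$ is that of $E_2\to L_Y$, and vice
versa. So both $P\to E_i$ are obstruction maps, and a presentation of $P$ refines
both given ones. Hence \eqref{sdef} is independent of the presentation.

Pulling back a presentation and using (A1), we see that \eqref{sdef} commutes with
push-forward between stacks with the resolution property. Now apply
Lemma~\ref{chow} and Proposition~\ref{descent}. The last assertions can be checked
on such stacks, where they follow from \eqref{sdef}.
\end{proof}

\subsection{Adapted stacks}
Let $Y\in\PX$ be integral with the resolution property. In \eqref{rep} the torsion
of $\mathcal N$ equals the torsion of $h^{-1}(L_Y)$. Dividing it out gives an
obstruction map
\[
 L_Y\longrightarrow\bar L_Y=[\mathcal N/\tors\to F_0^\vee],
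\]
which does not depend on the representative.

\begin{defi}
$Y$ is \emph{adapted} to $L$ if $\mathcal N/\tors$ and $h^0(L_Y)/\tors$ are
locally free.
\end{defi}

The first condition says that $\bar L_Y$ is two-term perfect. A coherent sheaf on
an integral stack becomes locally free modulo torsion on the closure of the
generic section of its Grassmannian. It stays so on further modifications. By
Lemma~\ref{chow}, Proposition~\ref{descent} therefore applies to the class of
adapted stacks.

For adapted $Y$ write $\bar L_Y^\vee=[F_0\to N_Y]$ and put
\[
 \Theta_Y=\ker(F_0\to N_Y)=h^0(L_Y)^\vee,\qquad T^1_Y=\coker(F_0\to N_Y).
\]
By the second condition $\Theta_Y$ is a subbundle of $F_0$. So $T^1_Y$ is resolved
by the vector bundles $F_0/\Theta_Y$ and $N_Y$, and
\begin{equation}\label{Lbar}
 [\bar L_Y^\vee]=[\Theta_Y]-[T^1_Y]\quad\text{in }K^0(Y).
\end{equation}
The vector bundle stack $\fV_Y=[N_Y/F_0]$ is closed in $\fN_Y$, and equals it over
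a dense open substack. For $a$ in $A(Y)$ or $\Aeq(Y)$ let $\langle Y,a\rangle$ be
the class $\pi^*a$ on $\fV_Y$, pushed forward to $\fN_Y$ or, given $Y\to Z$, to
$\fN_Z$.

\begin{lemma}\label{generators}
For $Z\in\PX$ the classes $\langle Y,a\rangle$, with $Y$ adapted and mapping to
$Z$, generate $A(\fN_Z)$. The same holds for $\Aeq$.
\end{lemma}
\begin{proof}
Use induction on $\dim Z$. By Proposition~\ref{descent}(1) we may take $Z$
adapted. Let $U$ be a dense open substack with $\fN_U=\fV_Z|_U$. By (A1) and (A2)
any class agrees over $U$ with some $\langle Z,a\rangle$. The difference comes
from $\fN_{Z\setminus U}$.
\end{proof}

\section{Obstruction sheaves}

\subsection{The index}
\begin{defi}
A \emph{semi-perfect obstruction theory} for $L$ consists of a coherent sheaf
$\Ob$ on $X$, an \'etale cover by affine schemes $U_\alpha$, obstruction maps
$E_\alpha\to L_{U_\alpha}$ with $E_\alpha$ two-term perfect, and isomorphisms
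$h^1(E_\alpha^\vee)\cong\Ob|_{U_\alpha}$. We require that at each closed point $x$
of $U_\alpha\times_XU_\beta$ the two induced injections
\[
 h^{-1}(L_x)^\vee\longrightarrow\Ob\otimes k(x)
\]
agree.
\end{defi}

For the cotangent complex this is the notion of \cite{CL}. The condition is
phrased there in terms of small extensions, and is brought into the above form in
\cite[\S2]{CL}.

Fix such a theory and let $f:Y\to X$ be adapted. On the reduced scheme
$Y_\alpha=Y\times_XU_\alpha$ apply Lemma~\ref{excess} to
$f^*E_\alpha\to\bar L_Y$. We obtain locally split exact sequences
\begin{equation}\label{local}
 0\longrightarrow T^1_Y\stackrel{o_\alpha}{\longrightarrow}f^*\Ob
 \longrightarrow W_\alpha\longrightarrow0
\end{equation}
with $W_\alpha$ locally free. The maps $o_\alpha$ need not glue. At a closed point
$y$, however, $o_\alpha$ induces the composite
\[
 T^1_Y\otimes k(y)\to h^{-1}(L_y)^\vee\to\Ob\otimes k(y),
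\]
which is independent of $\alpha$. On a reduced scheme, a map to a vector bundle
that vanishes on all closed fibres is zero. So $o_\alpha$ followed by the
projection to $W_\beta$ is zero. Hence the images of the $o_\alpha$ glue to a
subsheaf $\Ob'_Y\subset f^*\Ob$, and
\[
 W_Y:=f^*\Ob/\Ob'_Y
\]
is a vector bundle on $Y$. We define the \emph{index} on $Y$ by
\[
 \ind_Y:=[\bar L_Y^\vee]-[W_Y]\in K^0(Y).
\]
For a global perfect obstruction theory $E$ this is $f^*[E^\vee]$, by
Lemma~\ref{excess}. The next lemma shows that it behaves like a pull-back in
general.

\begin{lemma}\label{compatible}
If $g:Z\to Y$ is a morphism between adapted objects of $\PX$, then
$\ind_Z=g^*\ind_Y$.
\end{lemma}
\begin{proof}
Represent $L_Z$ by the pull-back of \eqref{rep}. The surjection
$g^*\mathcal N\to g^*N_Y^\vee$ kills torsion, so it defines an obstruction map
$\bar L_Z\to g^*\bar L_Y$. By Lemma~\ref{excess}, $Q=T^1_Z/g^*T^1_Y$ is a vector
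bundle and $[\bar L_Z^\vee]=g^*[\bar L_Y^\vee]-[Q]$. On $Z_\alpha$ the inclusions
$g^*T^1_Y\subset T^1_Z\subset g^*f^*\Ob$ give an exact sequence
\[
 0\longrightarrow Q\longrightarrow g^*W_Y\longrightarrow W_Z\longrightarrow0 .
\]
Its maps are independent of $\alpha$ on closed fibres. Being maps of vector
bundles on reduced schemes, they glue. Thus $[W_Z]=g^*[W_Y]-[Q]$, and $[Q]$
cancels in $\ind_Z$.
\end{proof}

The definition of $\ind_Y$ uses the maps $o_\alpha$. Its Chern classes do not
depend on them.

\begin{lemma}\label{sheafonly}
For adapted $f:Y\to X$ the sheaf $f^*\Ob$ has a two-term resolution by vector
bundles, and $c_t(\ind_Y)=c_t(\Theta_Y)\,c_t(f^*\Ob)^{-1}$ on $\Ah(Y)$.
\end{lemma}
\begin{proof}
By \eqref{local} both $\Ob'_Y$ and $f^*\Ob$ locally have projective dimension
$\le1$. The resolution property gives global two-term resolutions. In view of
\eqref{Lbar} it remains to show $c_t(T^1_Y)=c_t(\Ob'_Y)$. We use a variant of
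Jouanolou's trick to make the two sheaves isomorphic.

Stratify $Y$ by finitely many reduced substacks on which $\Ob'_Y$ is locally free.
In $\mathcal H=\mathcal Hom(T^1_Y,\Ob'_Y)$ let $\mathcal K$ be the coherent
subsheaf of maps that vanish on each stratum. Its sections are the maps vanishing
on all closed fibres. Since \eqref{local} splits locally, $o_\alpha-o_\beta$ is a
section of $\mathcal K$. So the $o_\alpha$ define a global section $o$ of
$\mathcal H/\mathcal K$.

Choose a vector bundle $V$ surjecting onto
$\mathcal H\times_{\mathcal H/\mathcal K,\,o}\cO_Y$. Then $V\to\cO_Y$ is
surjective, and the preimage of $1$ is a torsor $\rho:J\to Y$ under a vector
bundle. The tautological section of $\rho^*V$ gives a map
\[
 \theta:\rho^*T^1_Y\longrightarrow\rho^*\Ob'_Y
\]
which differs from the isomorphism $\rho^*o_\alpha$ by a section of
$\rho^*\mathcal K$. By Nakayama's lemma $(\rho^*o_\alpha)^{-1}\theta$ is a
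surjective endomorphism of a coherent sheaf, hence bijective. Thus $\theta$ is an
isomorphism. As $\rho^*$ is injective on $\Ah$, the claim follows.
\end{proof}

By Lemma~\ref{compatible} and Proposition~\ref{descent}, the operators
$c_t(\ind_Y)$ and their inverses extend uniquely to all of $\PX$.

\begin{defi}\label{chern}
We write $c_t(\ind\Ob)$ for the resulting natural automorphism of $\Ah$. In Chow
groups its coefficients are the \emph{virtual Chern classes} $c_i(\ind\Ob)$.
\end{defi}

This operator commutes with $t$. By Lemma~\ref{sheafonly} it is determined by the
two sheaves $h^0(L)$ and $\Ob|_{X_{\mathrm{red}}}$. If $Z\in\PX$ maps to an
adapted $Y$, it acts on $\Ah(Z)$ as $c_t(\ind_Y|_Z)$, because both operators agree
on classes pushed forward from adapted stacks.

\subsection{Intersection with the zero section}
There is in general no morphism from $\fN(L)$ to $\Ob$ inducing the given local
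ones. One can intersect with the zero section nevertheless.

\begin{theorem}\label{gysin}
There is a unique natural transformation $0^!_{\Ob}:A(\fN_Z)\to A(Z)$ on $\PX$
with
\begin{equation}\label{char}
 0^!_{\Ob}\langle Y,a\rangle=f_*\big(e(W_Y)\,a\big)
\end{equation}
for all $f:Y\to Z$ with $Y$ adapted. For every $\xi\in\Aeq(\fN_Z)$ the series
$c_t(\ind\Ob)^{-1}s(\xi)$ lies in $\Aeq(Z)$, and
\begin{equation}\label{general}
 0^!_{\Ob}\big(\xi|_{t=0}\big)=\big(c_t(\ind\Ob)^{-1}s(\xi)\big)\big|_{t=0}.
\end{equation}
\end{theorem}
\begin{proof}
Uniqueness is Lemma~\ref{generators}. Put $\gamma=c_t(\ind\Ob)^{-1}\circ s$. Since
$\bar L_Y$ is its own presentation, Proposition~\ref{segre} gives
$s\langle Y,a\rangle=f_*(c_t(\bar L_Y^\vee)a)$ for $a\in\Aeq(Y)$. Hence
\[
 \gamma\langle Y,a\rangle=f_*\big(c_t(W_Y)\,a\big)\in\Aeq(Z).
\]
By Lemma~\ref{generators} the whole image of $\gamma$ lies in $\Aeq(Z)$. As
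$\gamma$ commutes with $t$, by (A3) it induces a map $A(\fN_Z)\to A(Z)$. This map
satisfies \eqref{char} and \eqref{general}.
\end{proof}

The same computation applies to any $Z\in\PX$ mapping to an adapted $Y$. For
$b\in A(Z)$ and the class $\pi^*b$ on $\fV_Y|_Z\subset\fN_Z$ it gives
\begin{equation}\label{restricted}
 0^!_{\Ob}(\pi^*b)=e(W_Y|_Z)\,b .
\end{equation}

\section{Virtual classes and the canonical class}

\subsection{Virtual classes}
Now let $X\to B$ be as in Theorem~\ref{main}, and take $L=\tau_{\ge-1}L_{X/B}$.
Then $\fN=\fN(L)$ contains the intrinsic normal cone $\fC$, of pure dimension
$\dim B$ \cite[\S7]{BF}. Let $[\fC]\in A(\fN)$ be the specialization of the
fundamental class of $B$ under deformation to the normal cone. In Chow groups this
is the fundamental cycle of $\fC$, and in $G$ it is $[\cO_\fC]$. We assume for
notational ease that the virtual dimension $d=\dim B+\rk E_\alpha$ is constant.

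\begin{defi}
The \emph{virtual class} of a semi-perfect obstruction theory is
$[X]^\vir=0^!_{\Ob}[\fC]\in A(X)$.
\end{defi}

In Chow groups this can be made explicit. Write $[\fC]=\sum m_i[\fC_i]$ with
$\fC_i$ integral. The image $Z_i\subset X$ of the cone $\fC_i$ is closed. Choose an
adapted modification $f_i:Y_i\to Z_i$ such that $V_i'=T^1_{Y_i}/\tors$ is locally
free. By \eqref{local} the sheaf $V_i=f_i^*\Ob/\tors$ is locally free too. Modulo
torsion the $o_\alpha$ are maps of vector bundles, so they glue to an exact
sequence $0\to V_i'\to V_i\to W_{Y_i}\to0$.

The morphism $\fV_{Y_i}\to V_i'$ is smooth with geometrically irreducible fibres,
and is a gerbe over a dense open substack of $Y_i$. So the strict transform of
$\fC_i$ is the preimage of an integral cone $C_i\subset V'_i$, of dimension
$\dim B+\rk\Theta_{Y_i}=d+\rk V_i$. Thus
$[\fC_i]=\langle Y_i,0^!_{V_i'}[C_i]\rangle$, and \eqref{char} gives
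\begin{equation}\label{explicit}
 [X]^\vir=\sum_i m_i\,f_{i*}\,0^!_{V_i}[C_i].
\end{equation}

\begin{prop}\label{compare}
\begin{enumerate}
\item For a perfect obstruction theory $E$, the class $[X]^\vir$ is the usual
virtual class $0^!_\fE[\fC]$.
\item In rational Chow groups it is the class of Chang and Li, whenever that is
defined.
\item For an almost perfect obstruction theory and $A=G$, it is the virtual
structure sheaf of Kiem and Savvas.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma~\ref{excess}, push-forward to $\fE$ followed by $0^!_\fE$ satisfies
\eqref{char}. Now use Lemma~\ref{generators}.

(2) In \cite[\S3]{CL} the contribution of $\fC_i$ is computed on any projective
variety $S$ generically finite over $Z_i$, with any surjection $F\to\Ob|_S$ from a
vector bundle. One takes the closure in $F$ of the preimage of the generic part of
$\fC_i$, intersects with the zero section, pushes forward and divides by the
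degree. Choose $S$ over $Y_i$. The cycle in $F$ is then the preimage of the strict
transform of $C_i$ under the surjection $F\to V_i|_S$. This gives
\eqref{explicit}.

(3) We recall the construction of \cite[\S\S2--4]{KS}. The sheaf $\mathfrak n$ of
isomorphism classes of $\fN$ over $X$ is embedded in $\Ob$. A chart is a
surjection $F\to\Ob|_U$ from a vector bundle, with $U\to X$ \'etale. A coherent
sheaf on $\Ob$ is a system of coherent sheaves on the total spaces $F$, compatible
with surjections of charts. Its Koszul homology along the zero section is
functorial in the chart, with isomorphisms as transition maps, and therefore glues
on $X$. The Gysin map is the alternating sum of these homology sheaves. It is
applied to the structure sheaf of the image of $\fC$.

Call a coherent sheaf $\mathcal F$ on $\fN$ \emph{inert} if, for all smooth
$\lambda:S\to\fN$, the automorphisms of $\lambda$ over $X$ act trivially on
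$\lambda^*\mathcal F$. Pull-backs from $X$ are inert, and so are sums and
subquotients of inert sheaves. Locally a chart lifts to a smooth map
$F\to\fN(E_\alpha)$, which restricts to a smooth lift
$\lambda:F\times_{\Ob}\mathfrak n\to\fN$ of the projection to $\mathfrak n$. Any
two lifts are locally isomorphic. For inert $\mathcal F$ the sheaves
$\lambda^*\mathcal F$ therefore form a coherent sheaf on $\Ob$. This functor is
exact. Let $\kappa(\mathcal F)\in G(X)$ be the result of applying the Gysin map.
The class of \cite{KS} is $\kappa(\cO_\fC)$.

Let $\mathcal F$ be any $\Gm$-equivariant coherent sheaf on $\fN$. Locally
$\fN=[N/F_0]$, and $\mathcal F$ is a graded module on $N$. Let
$\mathcal F^{\le n}$ be the submodule generated in degrees $\le n$. Its formation
commutes with pull-back along smooth linear surjections, so it defines a finite
filtration on $\fN$. For the same reason the degree $n$ part of
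$\mathcal F^{\le n}/\mathcal F^{\le n-1}$ is a sheaf on $X$. It generates this
quotient, which is therefore inert. By d\'evissage $\kappa$ extends to a
homomorphism $\Aeq(\fN)\to G(X)$.

It remains to evaluate $\kappa$ on $\langle Y,[\mathcal M]\rangle$, for
$f:Y\to X$ adapted and $\mathcal M$ coherent on $Y$. This class is the alternating
sum of the sheaves $R^pf_*\pi^*\mathcal M$, which are inert by flat base change.
On a chart $F$ they are the direct images of the pull-back of $\mathcal M$ to the
subbundle $\ker(f^*F\to W_Y)$. The Koszul homology of that pull-back is
$\mathcal M\otimes\Lambda^\bullet W_Y^\vee$. The two hypercohomology spectral
sequences for $Rf_*$ of its Koszul complex are functorial in the chart, with
isomorphisms from the second page on. So they glue on $X$. Comparing their Euler
characteristics gives
$\kappa\langle Y,[\mathcal M]\rangle=f_*(e(W_Y)[\mathcal M])$. By
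Lemma~\ref{generators}, $\kappa(\xi)=0^!_{\Ob}(\xi|_{t=0})$ for all $\xi$.
\end{proof}

The new classes have the expected properties.

\begin{prop}\label{basechange}
Let $v:B'\to B$ be a closed embedding of smooth stacks of pure dimension. Give
$X'=X\times_BB'$ the induced semi-perfect theory relative to $B'$, with
obstruction sheaf $\Ob|_{X'}$. Then $v^![X]^\vir=[X']^\vir$ in all three theories.
\end{prop}
\begin{proof}
The induced theory is defined by the obstruction map
$L_{X'}\to\tau_{\ge-1}L_{X'/B'}$, which embeds $\fC'=\fC_{X'/B'}$ in $\fN_{X'}$.
We use the standard identity $v^![\fC]=[\fC']$ in $A(\fN_{X'})$, which involves no
obstruction theory. It holds because specialization commutes with $v^!$ and with
push-forward along the closed embedding of the two deformation spaces. See
\cite[proof of Proposition~7.2]{BF} and \cite{Kr2} for Chow groups, \cite{Lee} and
\cite{Qu} for $G$, and \cite{Kh1} for specialization in motivic theories.

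The class $v^!\langle Y,a\rangle$ is the push-forward of $\pi^*v^!a$ from the
restriction of $\fV_Y$ to $Y\times_BB'$. So $v^!$ commutes with $0^!_{\Ob}$, by
\eqref{char}, \eqref{restricted} and Lemma~\ref{generators}. Hence
$v^![X]^\vir=0^!_{\Ob}[\fC']$. Finally, by \eqref{general} this class is the same
whether computed with $L_{X'}$ or with $L_{X'/B'}$. Indeed the maps $s$ agree by
Proposition~\ref{segre}, and the index operators agree by Lemma~\ref{sheafonly} on
stacks adapted to both complexes.
\end{proof}

\begin{prop}
Let $X$ be a quasi-projective scheme with a semi-perfect obstruction theory over
$B=\Spec k$. Write $\cO_X^\vir$ for its virtual class in $G(X)$, and $\tau$ for
the Riemann--Roch transformation. Then in rational Chow groups
\[
 \tau(\cO_X^\vir)=\operatorname{td}(\ind\Ob)\cap[X]^\vir .
\]
\end{prop}
\begin{proof}
Embed $X$ in a smooth $M$, so that $\fN=[N_{X|M}/T_M]$, and take $F_0=T_M$ in
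\eqref{rep}. Write $[\cO_\fC]=\sum\langle Y_j,a_j\rangle$ with $f_j:Y_j\to X$. On
$N_{X|M}$ one has $\tau(\cO_{C_{X|M}})=\operatorname{td}(T_M)[C_{X|M}]$
\cite[\S3]{FG}. Hence
\[
 [\fC]=\sum\big\langle Y_j,\operatorname{td}(N_{Y_j}-T_M)\tau(a_j)\big\rangle .
\]
Since $\ind_{Y_j}=T_M-N_{Y_j}-W_{Y_j}$, by \eqref{char} both sides of the assertion
equal $\sum f_{j*}\big(e(W_{Y_j})\operatorname{td}(W_{Y_j})^{-1}\tau(a_j)\big)$.
\end{proof}

\subsection{The canonical class}
The cone $\fC$ is invariant under scaling. In Chow groups and in $G$, its
fundamental cycle and its structure sheaf therefore give a lift
$[\fC]^{\mathrm{eq}}\in\Aeq(\fN)$ of $[\fC]$. In cobordism we fix any homogeneous
lift, which exists by (A3).

\begin{defi}
The \emph{canonical class} of $X/B$ is
$c_F(X/B)=s([\fC]^{\mathrm{eq}})\in\Ah(X)$.
\end{defi}

\begin{prop}\label{fulton}
Let $B=\Spec k$, and let $X$ be a closed subscheme of a smooth scheme $M$, with
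ideal $I$.
\begin{enumerate}
\item In Chow groups, $c_F(X/k)=\sum_i\{c(T_M)\cap s(C_{X|M})\}_i\,t^i$, with the
usual Segre class on the right. This is Fulton's class \cite[Example~4.2.6]{Fu}.
\item In $G$, for quasi-projective $X$,
$c_F(X/k)=c_t(T_M)\sum_n[I^n/I^{n+1}]\,q^n$. This is Thomas' class \cite{Th}.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Both sides are sums over the components of $C_{X|M}$. Each term can be
computed on a modification $Y$ of the support with the resolution property. There
a surjection $F^\vee\to(I/I^2)|_Y$ gives a presentation $[F/T_M]$. Let $C\subset F$
be the strict transform of the component, and write
$0^!_F[C]^{\mathrm{eq}}=\sum a_jt^j$. Since $\dim Y\le\dim C$, only $j\le\rk F$
occur. Restrict the equivariant class of $C\times\mathbb A^1$ to the complement of
the zero section. With $p:\mathbb P(F\oplus1)\to Y$ and $h=c_1(\cO(1))$ this gives
$[\mathbb P(C\oplus1)]=\sum h^jp^*a_j$. Therefore
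\[
 s(C)=p_*\sum_{r\ge0}h^r[\mathbb P(C\oplus1)]=c(F)^{-1}\sum_j a_j .
\]
Comparing with \eqref{sdef} proves (1).

(2) Here such a bundle $F$ exists on $X$. The Koszul complex gives
$0^!_F[\cO_{C_{X|M}}]=c_t(F)\sum[I^n/I^{n+1}]q^n$. Now apply \eqref{sdef}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Lemma~\ref{sheafonly} and Definition~\ref{chern}, with uniqueness from
Proposition~\ref{descent}(1). Part (2) is Theorem~\ref{gysin} for
$\xi=[\fC]^{\mathrm{eq}}$. The class $c_F(X/B)$ and the adapted stacks do not
depend on the obstruction theory. Adapted stacks are reduced, so $f^*\Ob$ depends
only on $\Ob|_{X_{\mathrm{red}}}$. This gives the last assertion.
\end{proof}

\begin{rem}\label{sharp}
1) In Chow groups the series in Theorem~\ref{main}(2) is homogeneous of degree
$d$. Setting $t=1$, the theorem says that $c(\ind\Ob)^{-1}\cap c_F(X/B)$ vanishes
in dimensions below $d$ and equals $[X]^\vir$ in dimension $d$. For a global
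two-term complex of vector bundles $E$ we have $c_t(\ind\Ob)=c_t(E^\vee)$. With
Proposition~\ref{fulton} we recover the formulas of Siebert and Thomas.

2) The class of $\Ob$ in $G(X)$ does not determine $[X]^\vir$, even for perfect
theories on projective schemes. Let $k=\mathbb C$ and $V=T_{\mathbb P^2}(-1)$. Let
$X_0\subset V$ be the zero scheme of the section $v\mapsto v^3$ of $S^3V$. Its
ideal is the cube of that of the zero section. With $h$ the hyperplane class, its
Segre class in $V$ is $9-27h$, and $c(S^3V)=1+6h+21h^2$. So $[X_0]^\vir$ has
degree $189-162=27$. On the other hand
\[
 [\cO_{X_0}]=1+[V^\vee]+[S^2V^\vee]=10-4[\cO(1)]
\]
is divisible by $2$ in $G(X_0)=G(\mathbb P^2)$.

Let $X=X_0\times\Gamma$ with $\Gamma$ an elliptic curve, and let $\Ob$ be the
obstruction sheaf of the product theory. Let $\mathcal P$ be a line bundle of order
two on $\Gamma$. Adding $\cO$ or $\mathcal P$ to the obstruction bundle gives
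theories with obstruction sheaves $\Ob\oplus\cO_X$ and $\Ob\oplus\mathcal P$. These
have the same class in $G(X)$, because $2([\mathcal P]-1)=0$ in $G(\Gamma)$. Their
virtual classes push forward to $0$ and to $27c_1(\mathcal P)\ne0$ on $\Gamma$.

3) The theorem does not extend to theories without an orientation. Let $S$ be the
real affine quadric $x_0^2+x_1^2+x_2^2=1$, let $B=S\times\Spec\mathbb R[z]$, and
$X=\{z=0\}$. The sections $z\cdot(1,0,0)$ and $z\cdot(x_0,x_1,x_2)$ of $\cO_B^3$
give relative obstruction theories with the same complex $\cO_X^3[1]$. Their
excess bundles are $\cO_S^2$ and $T_S$. The Euler classes of these differ in
Chow--Witt groups, as one sees on the sphere $S(\mathbb R)$.
\end{rem}

\subsection{The cotangent sheaf as obstruction sheaf}
Let $\operatorname{char}k=0$ and $B=\Spec k$. We work in Chow groups and keep the
notation of \eqref{explicit}. Behrend \cite{Be} defines the Aluffi class and the
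function $\nu_X$ by
\[
 \alpha_X=\sum_i(-1)^{\dim Z_i}m_i\,c^M(Z_i),\qquad
 \nu_X=\sum_i(-1)^{\dim Z_i}m_i\operatorname{Eu}_{Z_i},
\]
where $c^M$ is the Chern--Mather class and $\operatorname{Eu}$ the local Euler
obstruction. For symmetric obstruction theories he proves
$[X]^\vir=\{\alpha_X\}_0$. Theorem~\ref{main} suggests that an isomorphism of
sheaves should suffice. This is so even if $X$ is not known to carry a symmetric
theory. The differentiation along arcs in the proof is modelled on arguments in
\cite{Be} and \cite{KL}.

\begin{theorem}\label{behrend}
Suppose a semi-perfect obstruction theory on $X$ has
$\Ob\cong\Omega_X\otimes\mathcal P$ for a line bundle $\mathcal P$. Then
\[
 [X]^\vir=\big\{c(\mathcal P)^{-1}\cap\alpha_X\big\}_0 .
\]
In particular, if $X$ is a proper $\mathbb C$-scheme and $\Ob\cong\Omega_X$, then
$\deg[X]^\vir=\chi(X,\nu_X)$.
\end{theorem}
\begin{proof}
Let $\sigma$ be the isomorphism. Comparing fibres gives $d=0$. Choose $Y_i$ to
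dominate the Nash blow-up of $Z_i$, with Nash tangent bundle $\widetilde T_i$.
Then $\sigma$ induces a surjection $V_i\to\widetilde T_i^\vee\otimes\mathcal P$.
We claim that $C_i$ lies in its kernel.

The claim is \'etale local. So let $X$ be affine and closed in a smooth affine
$M$, with ideal $I$. Assume the obstruction theory perfect and $\mathcal P$
trivial. A component of $C_{X|M}$, with support $Z$, is a component of the divisor
$z=0$ in $\Spec\cO_M[z,z^{-1}I]$. Normalize and complete at a point over its
generic point. After a finite extension of the residue field $K$ we obtain a
homomorphism of $k$-algebras
\[
 \gamma:\cO_M[z,z^{-1}I]\longrightarrow K[[u]],\qquad \gamma(z)=u^m,\quad m\ge1 .
\]
Put $R=K[u]/(u^m)$. Then $\gamma$ defines an $R$-point of $X$, and
\[
 c:I/I^2\longrightarrow R,\qquad g\longmapsto u^{-m}\gamma(g),
\]
is an $R$-point of $N_{X|M}$ over it. Modulo $u$ it lies over the generic point of
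our component.

The obstruction theory maps $\coker(T_M(R)\to N_{X|M}(R))$ linearly to
$\Ob\otimes R$. Let $\bar c$ be the image of $c$. The derivation
$\partial_u\circ\gamma$, taken modulo $u^m$, is an element of $T_M(R)$, with image
$mu^{m-1}c$ in $N_{X|M}(R)$. Hence $u^{m-1}\bar c=0$.

A $k$-derivation $\delta$ of $K$ extends to $R$ by $\delta u=0$. It thus defines an
$R$-linear form $\lambda_\delta:\Omega_X\otimes R\to R$. From
$u^{m-1}\lambda_\delta(\sigma\bar c)=0$ we get
$\lambda_\delta(\sigma\bar c)\equiv0$ modulo $u$. In characteristic zero every
$k$-derivation $k(Z)\to K$ extends to $K$. So the image of $\sigma\bar c$ in
$\Omega_Z\otimes K$ vanishes, which proves the claim.

The kernel of $V_i\to\widetilde T_i^\vee\otimes\mathcal P$ is a subbundle whose
total space is integral of dimension $\rk V_i=\dim C_i$. It therefore equals
$C_i$. With $n=\dim Z_i$ we obtain
\[
 f_{i*}0^!_{V_i}[C_i]=f_{i*}\big(c_n(\widetilde T_i^\vee\otimes\mathcal P)\cap[Y_i]\big)
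 =(-1)^n\big\{c(\mathcal P)^{-1}\cap c^M(Z_i)\big\}_0 .
\]
Now use \eqref{explicit}. The last statement follows from MacPherson's theorem
$\deg c^M(Z)=\chi(Z,\operatorname{Eu}_Z)$ \cite{Ma}.
\end{proof}

\end{document}
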